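# Sparse systems of random linear equations with non-negative solutions: Exact characterization of the solvable and unsolvable phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear equations for abundances or concentrations must be solved with non-negative unknowns, and their coefficients are often mostly zero. Landmann and Engel used the replica method to characterize the solvable and the unsolvable phase of such systems for Gaussian coefficients. Here we treat random 0/1 coefficients, down to logarithmically many non-zero entries per equation, and prove all results. We determine the phase boundary, which acquires two new branches, and show that the replica formula for the residual norm is exact. For vanishing density we also determine both measures of robustness throughout the solvable phase. They are not given by the replica expressions, because the optimal dual vector condenses on one or two equations.

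## I. Introduction

Many stationary states in ecology and chemistry are non-negative solutions of large linear systems. The coefficient matrix records which species uses which resource, or which substance enters which reaction. It is therefore far from Gaussian. In the simplest models its entries are zero or one, and most of them are zero.

For random systems of $N$ equations in $\alpha N$ unknowns, solvability sets in at a sharp value $\alpha_c$. In the symmetric case $\alpha_c=2$ by the theorems of Wendel and Cover [1]. Tikhonov and Monasson found such a transition in a model of resource competition with 0/1 coefficients of fixed density [2]. Landmann and Engel traced it to the linear system and computed the critical line from Farkas' lemma and the replica method [3]. In [4], the starting point of the present paper, they went on to describe the two phases for Gaussian coefficients. They computed the residual norm in the unsolvable phase, and the minima of a step and a ramp cost function in the solvable one. These calculations assume replica symmetry, which for the step cost is known to be unstable [5].

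Several rigorous tools are available. For Gaussian matrices, convex quantities such as the residual follow from the convex Gaussian min-max theorem [6]. Variational formulas for non-convex perceptron models with Gaussian patterns were obtained recently [7]. Universality theorems extend convex results to other entries [8], under moment bounds that fail for sparse matrices. Lindeberg's method does reach sparse matrices [9], but it controls only extensive quantities and cannot tell an exact solution from an approximate one. At the opposite extreme, Krivelevich determined when a random hypergraph with edges of fixed size has a perfect fractional matching [10]. This is our problem with a constant right-hand side and boundedly many equations per unknown.

In the present paper each unknown occurs in about $d$ equations, where $d$ may lie anywhere between a small multiple of $\log N$ and $N/2$. We obtain three results.

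1. The system is solvable if $\alpha>\alpha_c$ and $d$ is large enough to exclude empty equations and negative right-hand sides. Each of these conditions is sharp (Theorem 1).
2. The residual norm is given by the formula of [4] in this whole range (Theorem 2).
3. For $d=o(N)$, the minima of both cost functions have explicit asymptotic values throughout the solvable phase (Theorem 3). They are of order $d$, whereas the replica expressions give orders $N$ and $\sqrt{Nd}$.

To our knowledge neither the sparse phase boundary nor the exact values in item 3 were known.

Section II defines the problem. Section III recalls Farkas' lemma and provides two estimates. Section IV determines the critical line. Sections V and VI treat the unsolvable and the solvable phase, and Section VII concludes.

## II. Problem and notation

### A. Sparse systems of random linear equations

We consider
$$a^Tx=b,\qquad x\ge0,\tag{1}$$
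where $a$ is an $S\times N$ matrix with rows $a_\mu$, and $S=\lfloor\alpha N\rfloor$ with $\alpha>0$ fixed. The entries $a_{\mu i}$ are independent. They equal one with probability $p=p_N\le1/2$ and zero otherwise. We put
$$d=Np,\qquad q=\sqrt{d(1-p)},\qquad \ell=\lim_{N\to\infty}\frac{\log N}{d},$$
and assume that the limit exists. Unless stated otherwise $\ell<\infty$. The right-hand side is
$$b_i=1+\frac{\rho q}{d}\,h_i,$$
with $\rho\ge0$ fixed and independent standard Gaussian $h_i$. In the notation of [4] this means $A=p$, $\sigma^2=p(1-p)$, $B=1$, $\gamma=\rho\sigma/p$ and $\lambda=1/\rho$.

Equation $i$ contains $k_i=\sum_\mu a_{\mu i}$ unknowns, and unknown $\mu$ occurs in $d_\mu=\sum_ia_{\mu i}$ equations. We write $k_{\min}=\min_ik_i$ and $b_{\min}=\min_ib_i$.

The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, and $z^\pm\ge0$ are the positive and negative parts of $z$. "Whp" means with probability tending to one. Positive constants $c,C$ do not depend on $N$ and may change from line to line. For a standard Gaussian $Z$ we set
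$$H(\kappa)=\mathbb P(Z>\kappa),\qquad J(\kappa)=\mathbb E(Z-\kappa)^+,\qquad I(\kappa)=\mathbb E[(Z-\kappa)^+]^2 .$$

### B. Solvable and unsolvable phase

In the unsolvable phase we study the residual norm $r=r_\infty$, where
$$r_K=\min\{\|a^Tx-b\|:\ 0\le x_\mu\le K/d\}.$$
Finite $K$ will be needed in the solvable phase. There we study the two costs of [4],
$$D=\min_{b\cdot y<0}\#\{\mu:\ a_\mu\cdot y<0\},\qquad V=\min_{b\cdot y\le0,\ y\ne0}\frac{v(y)}{\|y\|},\qquad v(y)=\|(ay)^-\|_1 .$$
The minimal step and ramp energies of [4] are $D/S$ and $V/S$.

### C. Typical properties of the matrix

The matrix $M$ with entries $(a_{\mu i}-p)/q$ is centered and has entry variance $1/N$. With $\xi=d\,x$ we have $a^Tx-b=(q/d)R(\xi)$, where
$$R(\xi)=\frac{a^T\xi-d\,b}{q}=M^T\xi+t(\xi)\mathbf 1-\rho h,\qquad t(\xi)=\frac dq\Big(\frac1N\sum_\mu\xi_\mu-1\Big).\tag{2}$$

Consider a graph on $n$ vertices with independent edges of probability at most $p$, where $np\ge c\log n$. Its centered adjacency matrix has norm $O(\sqrt{np})$ whp [11, Theorem 5.2]. We apply this to the bipartite graph of $a$. Together with binomial and Gaussian tail bounds it gives, whp, for $X=M$ or $M^T$ and all $u$,
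$$\|Xu\|\le C\|u\|,\qquad\|Xu\|_1\le C\sqrt d\,\|u\|_1,\qquad k_i,\,d_\mu\le Cd,\qquad|b_i|\le C.\tag{3}$$

The two smallest $b_i$ both tend to $1-\rho\sqrt{2\ell}$ in probability. If $\alpha>\ell$, the binomial lower tail gives
$$\frac{k_{\min}}{\alpha d}\to\zeta\in(0,1],\qquad 1-\zeta+\zeta\log\zeta=\frac\ell\alpha .\tag{4}$$

## III. Farkas' lemma and two estimates

By Farkas' lemma, (1) is unsolvable exactly when some $y$ satisfies
$$ay\ge0,\qquad b\cdot y<0.\tag{5}$$
Hence $D$ is the least number of unknowns whose removal makes (1) unsolvable.

A vector $y$ in (5) may be spread over all equations or concentrated on a few. Only the first kind behaves as in the Gaussian model. Our first lemma transfers Gaussian results for vectors with bounded entries. Its proof combines [6] with the replacement argument of [9].

**Lemma 1.** *Let $X=M$ or $M^T$, of size $n\times n'$, and fix $L,\varrho>0$. Let $\mathcal U\subset[-L,L]^{n'}$ and $\mathcal W\subset\prod_i[-c_i,c_i]$ be deterministic compact convex sets, with $\sum_ic_i^3=O(N)$. Let $g\in\mathbb R^n$ and $g'\in\mathbb R^{n'}$ be independent standard Gaussian vectors. Suppose that whp there are $u\in\mathcal U$ and $s\in\mathcal W$ with*
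$$\Big\|\frac{\|u\|}{\sqrt N}\,g-s\Big\|-\frac{g'\cdot u}{\sqrt N}\le\varrho\sqrt N.\tag{6}$$
*Then $\limsup N^{-1}\,\mathbb E\min_{\mathcal U\times\mathcal W}\|Xu-s\|^2\le\varrho^2$.*

*Proof.* Let $G$ have independent Gaussian entries of mean zero and variance $1/N$. The theorem of [6] states that, for compact convex domains and continuous convex–concave $\psi$,
$$\mathbb P\Big(\min_u\max_w\,[w\cdot Gu+\psi]>z\Big)\le2\,\mathbb P\Big(\min_u\max_w\Big[\frac{\|u\|\,g\cdot w-\|w\|\,g'\cdot u}{\sqrt N}+\psi\Big]\ge z\Big).$$
Take $\|w\|\le1$ and $\psi=-\max_{s\in\mathcal W}w\cdot s$. The min-max on the left is $\min\|Gu-s\|$. The one on the right is at most $\varrho\sqrt N$ whp, by (6). Since $\|G\|$ has bounded moments, the claim follows for $G$.

Now choose a net $\mathcal N\subset\mathcal U\times\mathcal W$ of mesh $\theta\sqrt N$ with at most $e^{C_\theta N}$ points, and put
$$F(X)=-\beta^{-1}\log\sum_{\mathcal N}e^{-\beta\|Xu-s\|^2}.$$
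This differs from the minimum over $\mathcal N$ by at most $C_\theta N/\beta$. We replace the entries of $X$ by those of $G$ one at a time.

Write $z=(Xu-s)_i$. Let $\langle\cdot\rangle$ be the Gibbs average, and $\langle\cdot\rangle_0$ the Gibbs average without row $i$. Differentiation gives $|\partial^3F/\partial X_{ij}^3|\le C_{\beta,L}(1+\langle|z|^3\rangle)$. Because $e^{-\beta z^2}$ decreases with $|z|$, we have $\langle|z|^3\rangle\le\langle|z|^3\rangle_0$. The measure $\langle\cdot\rangle_0$ is independent of row $i$, and $\sum_jX_{ij}u_j$ has bounded fourth moment. Thus at $X_{ij}=0$ the expectation of $\langle|z|^3\rangle_0$ is at most $C(1+c_i^3)$. A general value of $X_{ij}$ shifts $z$ by at most $L|X_{ij}|$.

The two entry laws have the same first two moments. Their third and sixth absolute moments are $O(1/(N\sqrt d))$. Taylor's formula therefore gives $|\mathbb EF(X)-\mathbb EF(G)|=O(N/\sqrt d)$. For $G$, passing to the net changes $\min\|Gu-s\|$ by at most $(\|G\|+1)\theta\sqrt N$. Let $N\to\infty$, then $\beta\to\infty$, then $\theta\to0$. ∎

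The second lemma uses the division into compressible and incompressible vectors from [12]. Call a triple $(u,u',t)$ *$L$-regular* if $u$ and $u'$ have disjoint supports and
$$\frac{\sqrt N}L\le\|u\|\le L\sqrt N,\quad\|u\|_\infty\le L\sqrt d,\quad|\mathrm{supp}\,u'|\le\frac Nd,\quad\|u'\|_1\le\frac{LN}{\sqrt d},\quad|t|\le L.$$

**Lemma 2.** *For each $L\ge1$ there are $c,\eta>0$ such that whp*
$$\|X(u+u')+t\mathbf 1\|_1\ge cN$$
*for all $L$-regular triples in each of the following cases:*

*(i) $X=M$ or $M^T$, and $|\mathrm{supp}\,u|\le\eta N$;*

*(ii) $X=M$ and $\alpha\ge2$.*

*Proof.* We use nets chosen inside the class of triples under consideration. The mesh is $\theta\sqrt N$ for $u$, $\theta N/\sqrt d$ in $\|\cdot\|_1$ for $u'$, and $\theta$ for $t$. By (3) the approximation error is at most $C\theta N$. For fixed $\theta$, the choices of $u'$, its support and $t$ contribute a factor $e^{o(N)}$ to the size of the net. For a fixed triple the coordinates of $X(u+u')+t\mathbf 1$ are independent. The $i$th one is $X_i\cdot u$ plus an independent term, where $X_i$ is row $i$.

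(i) The difference of two independent copies of $X_i\cdot u$ has second moment at least $2/L^2$ and fourth moment at most $CL^4$. By the Paley–Zygmund inequality, each coordinate has modulus at least $1/(2L)$ with probability at least $c(L)$. So the norm is at least $c_1N$, except with probability $e^{-c_1N}$. Choose $\theta$ with $C\theta\le c_1/2$. Then choose $\eta$ so small that the net has at most $e^{c_1N/2}$ points.

(ii) Take $\eta$ from (i) for the parameter $2L$. Let $w$ consist of the entries of $u$ of modulus at most $L/\sqrt\eta$. Then $u-w$ has at most $\eta N$ non-zero entries. If $\|w\|\le\tau\sqrt N$ for a small fixed $\tau$, the claim follows from (i) and (3).

For the remaining triples, the Berry–Esseen theorem applies to $X_i\cdot w$ with error $O(d^{-1/2})$. Each coordinate therefore lies in $[-z,z]$ with probability at most $z/\tau+o(1)$. If some such triple has norm at most $\theta N$, then at some net point at least $3S/4$ coordinates have modulus at most $C\theta$. The probability of this is at most
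$$e^{o(N)}(3L/\theta)^N\,2^S\,(C\theta/\tau)^{3S/4}.$$
Since $S\ge2N$, this tends to zero for small $\theta$. ∎

## IV. Determination of the critical line

All limits below derive from one scalar problem. For $1/\alpha<K\le\infty$, call $f=f(Z)\in L^2$ admissible if $0\le f\le K$ and $\alpha\mathbb Ef=1$. Put
$$\mathcal F(f)=\sqrt{\rho^2+\alpha\mathbb Ef^2}-\alpha\mathbb E[Zf],\qquad\mathcal F_K=\min_f\mathcal F(f).$$
The functional is convex. It is also coercive, because $\alpha\mathbb E[Zf]\le z+\sqrt{\alpha I(z)}\sqrt{\alpha\mathbb Ef^2}$ for every $z$. So the minimum is attained.

Let $Q=\sqrt{\rho^2+\alpha\mathbb Ef^2}$. The optimality condition says that $f$ is the projection of $QZ$ onto the admissible set. Hence, for some $\kappa$,
$$f=Q\varphi,\qquad\varphi=\min\{(Z-\kappa)^+,\chi\},\qquad\chi=K/Q.$$
With $m=\rho/Q$ we have $m^2+\alpha\mathbb E\varphi^2=1$ and $Q\alpha\mathbb E\varphi=1$, so that
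$$\alpha\mathbb E\varphi^2+(\rho\alpha\mathbb E\varphi)^2=1.\tag{7}$$
Gaussian integration by parts, and alternatively the identity $Q=\rho m+\alpha\mathbb E[f\varphi]$, give
$$\mathcal F_K=Q\{1-\alpha[H(\kappa)-H(\kappa+\chi)]\}=\rho m-\kappa-K\alpha\,\mathbb E(Z-\kappa-\varphi)^+.\tag{8}$$
For $K=\infty$ the last term is absent, and
$$\mathcal F_\infty=\frac{1-\alpha H(\kappa)}{\alpha J(\kappa)},\qquad\alpha I(\kappa)+\rho^2\alpha^2J(\kappa)^2=1.\tag{9}$$
The second equation has a unique root $\kappa$, which is continuous in $\alpha$.

Substituting $f=\tilde f/\alpha$ shows that $\mathcal F_\infty$ is strictly decreasing in $\alpha$ and negative for large $\alpha$. It is positive for $\alpha<2$, since $\alpha\mathbb E[Zf]\le\sqrt{\alpha/2}\sqrt{\alpha\mathbb Ef^2}$. It therefore has a unique zero $\alpha_c(\rho)\ge2$. By (8), this zero satisfies
$$\alpha_cH(\kappa)=1,\qquad\kappa^2=\rho^2[1-\alpha_cI(\kappa)].$$
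This is the critical line of [2–4].

Now let $\alpha>\alpha_c$. The function $K\mapsto\mathcal F_K$ is convex and non-increasing. It is positive near $K=1/\alpha$, where $f$ is nearly constant, and it tends to $\mathcal F_\infty<0$. So it changes sign at a unique point $K_*$. By (8),
$$\frac1{K_*}=\frac{\alpha\mathbb E\varphi}{\chi},\qquad\text{where }(\kappa,\chi)\text{ solves (7) and }\ \alpha[H(\kappa)-H(\kappa+\chi)]=1.\tag{10}$$

**Theorem 1.** *System (1) is solvable whp if*
$$\alpha>\alpha_c(\rho),\qquad\alpha>\ell,\qquad2\rho^2\ell<1.\tag{11}$$
*It is unsolvable whp if any one of these inequalities is strictly reversed, and also if $\ell=\infty$.*

If $\alpha<\ell\le\infty$, the number of equations with $k_i=0$ is binomial with mean $N^{1-\alpha/\ell+o(1)}$. So whp one of them exists, and it cannot be satisfied. If $2\rho^2\ell>1$, whp some $b_i$ is negative. The case $\alpha<\alpha_c$ follows from Theorem 2 below. Solvability under (11) is proved in Section VI.

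For $\rho=0$, Theorem 1 concerns a random hypergraph with $\alpha N$ edges of mean size $d$. It shows that the threshold for a perfect fractional matching is $\alpha=\max\{2,\ell\}$.

## V. The unsolvable phase

**Theorem 2.** *For all $\alpha>0$ and $1/\alpha<K\le\infty$,*
$$\sqrt{\frac p{1-p}}\;r_K\to(\mathcal F_K)^+\quad\text{in probability.}$$

For $K=\infty$ and $\rho>0$ this is the prediction of [4]. Indeed, by (8) the number $\eta_{\max}=\gamma\mathcal F_\infty/\rho$ satisfies $\eta_{\max}/\gamma+\kappa\lambda=m$. Using $I+\kappa J=H$, we obtain the saddle-point equations of that paper, $1-m^2=\alpha I(\kappa)$ and $\kappa\lambda m=\alpha[H(\kappa)-I(\kappa)]$.

For $\alpha_c<\alpha<\ell$ there is an intermediate phase. The scaled residual vanishes there, although the system has no solution.

By (2) we must find the limit of $\min\|R(\xi)\|/\sqrt N$. We condition on the sequence $h_1,h_2,\dots$. Almost surely its empirical law converges to the Gaussian one, together with all moments.

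### A. Upper bound

Truncating the minimizer and mixing it with the constant $1/\alpha$ gives an admissible $f$ with $\mathcal F(f)$ arbitrarily close to $\mathcal F_K$. It satisfies $2\delta\le f\le K'-\delta$ for some $\delta>0$ and some finite $K'\le K$. Apply Lemma 1 with
$$X=M^T,\qquad\mathcal U=\Big\{\xi\in[\delta,K']^S:\sum_\mu\xi_\mu=N\Big\},\qquad\mathcal W=\{\rho h\}.$$
On $\mathcal U$ we have $t(\xi)=0$. Take $u_\mu=f(g'_\mu)$, rescaled by a factor $1+o(1)$ to have sum $N$. The left side of (6) is then $\sqrt N(\mathcal F(f)+o(1))$. Hence
$$\limsup N^{-1}\,\mathbb E\min_{0\le\xi\le K}\|R(\xi)\|^2\le[(\mathcal F_K)^+]^2.\tag{12}$$

If $\alpha>\alpha_c$ and $K>K_*$, we can choose $\mathcal F(f)<0$. Then there is $\delta>0$ such that whp
$$\text{some }\xi\in[\delta,K]^S\text{ has }\|R(\xi)\|=o(\sqrt N).\tag{13}$$

### B. A bound on the optimal vector

For $K=\infty$ we must exclude that the optimal $\xi$ is concentrated on few unknowns. Here the non-negativity of both $a$ and $\xi$ is used. Call the unknown $\mu$ *rare* if $d_\mu<d/2$.

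**Lemma 3.** *For each $C_0$ there is $C_1$ such that the following holds whp. If $\xi\ge0$ vanishes on the rare unknowns and $\|R(\xi)\|\le C_0\sqrt N$, then $\|\xi\|\le C_1\sqrt N$.*

*Proof.* Summing the coordinates of (2) gives $\sum_\mu d_\mu\xi_\mu=(1+o(1))dN$. Hence $\|\xi\|_1\le3N$.

Suppose that $\|\xi\|=\Lambda\sqrt N$ with $\Lambda$ large, and put $t=t(\xi)/\Lambda$. Then
$$\|M^T\xi/\Lambda+t\mathbf 1\|\le C\sqrt N/\Lambda,\tag{14}$$
and in particular $|t|\le C$. Write $\xi/\Lambda=u'+u+u''$. Here $u'$ contains the entries above $L_0\sqrt d$, $u''$ those below $\Lambda^{-1/2}$, and $u$ the rest. Then
$$|\mathrm{supp}\,u'|\le\frac N{L_0^2d},\qquad\|u'\|_1\le\frac N{L_0\sqrt d},\qquad|\mathrm{supp}\,u|\le\frac{3N}{\sqrt\Lambda},\qquad\|u''\|^2\le\frac{3N}{\Lambda^{3/2}}.$$

By (3) we can fix $L_0\ge1$ so that $a^Tu'$ has at most $N/2$ non-zero coordinates. Its distance from the constant vectors is then at least $\|a^Tu'\|/\sqrt2$. By non-negativity,
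$$\|a^Tu'\|^2\ge\sum_\mu d_\mu u_\mu'^2\ge\frac d2\|u'\|^2.$$
Therefore $\|M^Tu'+t\mathbf 1\|\ge\|u'\|/2$. With (14) this gives $\|u'\|\le C\|u\|+C\Lambda^{-3/4}\sqrt N$.

For large $\Lambda$ it follows that $\|u\|\ge c\sqrt N$. So $(u,u',t)$ is $L$-regular, with $L$ independent of $\Lambda$. Lemma 2(i) now gives $\|M^T(u+u')+t\mathbf 1\|\ge c\sqrt N$. This contradicts (14) when $\Lambda$ is large enough. ∎

### C. Lower bound

Let $m,\kappa,\varphi$ belong to the minimizer of $\mathcal F$, and fix $\varepsilon>0$. We apply Lemma 1 with $X=M$. Let $\mathcal U$ be the set of $y\in[-L,L]^N$ with
$$\|y\|\le(1+\varepsilon)\sqrt N,\qquad|\mathbf 1\cdot y|\le\varepsilon N,\qquad-h\cdot y\ge(m-\varepsilon)N.$$
Let $\mathcal W$ be the set of vectors $w-\kappa\mathbf 1$ with $w\in[-L,L]^S$, subject to one further condition. For $K=\infty$ we require $w\ge0$. For finite $K$ we require
$$\|w^-\|_1\le N[\alpha\mathbb E(Z-\kappa-\varphi)^++\varepsilon].$$

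Consider the test vectors
$$y=-mh+\sqrt{1-m^2}\,g',\qquad w_\mu=\kappa+g_\mu+\varphi(-g_\mu).$$
Since $\alpha\mathbb E\varphi^2=1-m^2$, they make the left side of (6) equal to $o(\sqrt N)$. Clip their entries at a large level $L=L(\varepsilon)$. The clipped vectors satisfy the constraints whp, and (6) holds with $\varrho=\varepsilon^2$. By Lemma 1 and Markov's inequality, with probability at least $1-\varepsilon^2-o(1)$ there are $y,w$ satisfying the constraints and
$$\|My+\kappa\mathbf 1-w\|\le\varepsilon\sqrt N.$$

Let $0\le\xi\le K$ satisfy $\|\xi\|\le C\sqrt N$ and $\|R(\xi)\|\le C\sqrt N$. By (2), $t(\xi)$ is bounded and $\sum_\mu\xi_\mu=N+o(N)$. Using (8), we find
$$y\cdot R(\xi)=\xi\cdot(My+\kappa\mathbf 1)-\kappa\sum_\mu\xi_\mu+t(\xi)\,\mathbf 1\cdot y-\rho\,h\cdot y\ \ge\ N(\mathcal F_K-C\varepsilon),\tag{15}$$
where $C$ does not depend on $\varepsilon$. Comparison with a constant vector shows that an optimal $\xi$ has $\|R(\xi)\|\le C\sqrt N$. For finite $K$, (15) therefore applies to it directly.

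For $K=\infty$, write the optimal vector as $\xi'+\xi^0$, where $\xi^0$ is its part on the rare unknowns. Let $T_0$ be the set of equations that contain a rare unknown. Since $\mathbb E|T_0|\le Sde^{-d/8}$, whp $|T_0|\le N/d$.

The vector $z=a^T\xi^0/q$ is supported on $T_0$ and satisfies $0\le z\le R(\xi)+db/q$. Hence $\|z\|\le C\sqrt N$. So Lemma 3 and (15) apply to $\xi'$, for which $R(\xi')=R(\xi)-z$. Moreover $|y\cdot z|\le L\sqrt{|T_0|}\,\|z\|=o(N)$. Thus (15) holds for $\xi$ as well.

Letting $\varepsilon\to0$ gives $\min\|R\|\ge\sqrt N(\mathcal F_K-o(1))$ in probability. Together with (12), this proves Theorem 2. ∎

## VI. The solvable phase

Throughout this section we assume (11). Whp all $b_i$ and all $k_i/d$ then lie between two positive constants.

**Theorem 3.** *Assume (11) and $p\to0$. Then, with error terms tending to zero in probability,*
$$D=(1+o(1))\,k_{\min}=(1+o(1))\,\zeta\alpha d,$$
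$$V=(1+o(1))\min\Bigg\{\frac{d\,b_{\min}}{K_*},\ \min_i\frac{k_i}{\sqrt{1+b_i^2/b_{\min}^2}}\Bigg\},$$
*with $\zeta$ from (4) and $K_*$ from (10). In particular, for $\log N\ll d\ll N$,*
$$\frac Dd\to\alpha,\qquad\frac Vd\to\min\Big\{\frac1{K_*},\frac\alpha{\sqrt2}\Big\}.$$

The proof splits a dual vector into large and moderate entries. Large entries are handled by expansion of the bipartite graph, and moderate ones by the approximate solution (13).

### A. Large entries

For a set $T$ of equations, let $\Gamma(T)$ be the set of unknowns that occur in them. The passage from expansion to an $\ell_1$ inequality in the next lemma is taken from [13].

**Lemma 4.** *For each $\varepsilon>0$ there is $\eta>0$ such that whp, for every $y$ with at most $\eta N/d$ non-zero entries and every set $\mathcal D$ of unknowns,*
$$\sum_{\mu\notin\mathcal D}(a_\mu\cdot y)^-\ge\sum_i(k_i-|\mathcal D|)\,y_i^--2\varepsilon d\|y\|_1.$$

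*Proof.* Let $|T|=j$ and $z=jp\le\eta<1$. The excess $\sum_{i\in T}k_i-|\Gamma(T)|$ is a sum of $S$ independent copies of $(Y-1)^+$, where $Y$ is binomial with parameters $j$ and $p$. We have
$$\mathbb E\,z^{-(Y-1)^+}\le1+z\sum_{n\ge2}\frac1{n!}\le e^z.$$
So the excess exceeds $\varepsilon dj$ with probability at most $e^{\alpha dj}z^{\varepsilon dj}$. For small $\eta$ this is at most $z^{\varepsilon dj/2}$. There are at most $(ed/z)^j$ sets of size $j$, and $\sum_{j\ge1}(ed\,\eta^{\varepsilon d/2-1})^j\to0$. Thus whp every such $T$ has excess at most $\varepsilon d|T|$.

Order the support of $y$ by decreasing $|y_i|$. Call an entry $a_{\mu i}=1$ *repeated* if unknown $\mu$ occurs in an earlier equation. The first $j$ equations contain at most $\varepsilon dj$ repeated entries. By partial summation, the sum of $|y_i|$ over all repeated entries is at most $\varepsilon d\|y\|_1$. Finally, $(a_\mu\cdot y)^-$ differs from $\sum_ia_{\mu i}y_i^-$ by at most twice the contribution of $\mu$ to this sum. ∎

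The conditions (5) and the ratio defining $V$ are invariant under positive rescaling of $y$. We use the normalization
$$p\sum_i\min\{y_i^2,|y_i|\}+p\Big|\sum_iy_i\Big|=1.\tag{16}$$
For every $L\ge1$, the entries of modulus above $L$ then number at most $N/(Ld)$ and have $\ell_1$ norm at most $N/d$. The remaining entries have squared Euclidean norm at most $LN/d$.

**Lemma 5.** *There is $c_*>0$ such that whp $\|ay\|_1\ge c_*N$ for all $y$ satisfying (16).*

*Proof.* Let $y'$ contain the entries of modulus above $L_0$, and let $y''=y-y'$. By (3) and Lemma 4 applied to $\pm y'$, we can fix $L_0$ such that
$$\|ay'\|_1\ge cd\|y'\|_1,\qquad|\Gamma(\mathrm{supp}\,y')|\le S/4.$$
With $t=p\sum_iy_i''$ we have $ay=ay'+t\mathbf 1+qMy''$.

Suppose first that $q\|y''\|\le\tau\sqrt N$. Then (16) gives $2p\|y'\|_1+|t|\ge1-2\tau^2$. For a small fixed $\tau$,
$$\|ay\|_1\ge\|ay'\|_1+|t|S/2-C\tau N\ge cN.$$
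Otherwise $(qy'',qy',p\sum_iy_i)$ is $L$-regular for a fixed $L$. Lemma 2(ii) applies, since $\alpha>\alpha_c\ge2$. ∎

### B. Splitting the dual vector

Fix a finite $K>K_*$, and take $\delta$ and $\xi$ from (13). Let $\omega>0$ be small. In the rest of this section, constants may depend on $K$ and $\delta$ but not on $\omega$. All estimates hold whp, simultaneously for all $y$ that satisfy (16) and $b\cdot y\le0$.

We separate scales by a pigeonhole argument in the manner of Kadec and Pełczyński [14]. Take $L=L(\omega)$ large and put $L_j=L^{2^j}$. For some $j\le1/\omega$, the entries of $y$ with modulus in $(L_j,L_j^2]$ have $\ell_1$ norm at most $\omega N/d$. Let $y_1$, $y_3$ and $y_2$ be the parts of $y$ above, inside and below this band. Put $\Gamma=\Gamma(\mathrm{supp}\,y_1)$. By (3) and (16),
$$\|ay_3\|_1\le C\omega N,\qquad|\Gamma|\le\frac{CN}{L_j^2},\qquad\|y_2\|^2\le\frac{L_jN}d,\qquad\|ay_2\|\le C\sqrt{L_jN}.$$
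The last bound uses $ay_2=qMy_2+p(\mathbf 1\cdot y_2)\mathbf 1$ and $p|\mathbf 1\cdot y_2|\le2$.

Let $\mathcal D$ be any set of unknowns with $|\mathcal D|=o(N)$. For large $L$, the Cauchy–Schwarz inequality gives
$$\sum_{\mu\in\Gamma\cup\mathcal D}|a_\mu\cdot y_2|\le\frac{CN}{\sqrt L}+o(N)\le\omega N.$$
So $y_2$ is negligible on $\Gamma\cup\mathcal D$, while $ay_1$ vanishes outside $\Gamma$. For large $L$, Lemma 4 applies to $y_1$ with $\varepsilon=\omega$. We obtain
$$\sum_{\mu\notin\mathcal D}(a_\mu\cdot y)^-\ge v(y_2)+\sum_i(k_i-|\mathcal D|)\,y_{1,i}^--C\omega N.\tag{17}$$

Next we test the approximate solution against $y_2$. By (2) and (13),
$$\delta\|(ay_2)^+\|_1-Kv(y_2)\le\xi\cdot ay_2=d\,b\cdot y_2+q\,R(\xi)\cdot y_2=d\,b\cdot y_2+o(N).$$
Since $b\cdot y\le0$ and $\|y_3\|_1\le\omega N/d$, it follows that
$$\delta\|(ay_2)^+\|_1+d\,b\cdot y_1^+\le Kv(y_2)+d\,b\cdot y_1^-+C\omega N.\tag{18}$$

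Define
$$P=v(y_2)+\sum_ik_i\,y_{1,i}^-.$$
The right side of (18) is at most $C(P+\omega N)$. Therefore
$$\|ay\|_1\le\|(ay_2)^+\|_1+v(y_2)+Cd\|y_1\|_1+C\omega N\le C(P+\omega N).$$
For small $\omega$, Lemma 5 now yields
$$P\ge cN.\tag{19}$$

Taking $\mathcal D=\emptyset$ in (17) gives
$$v(y)\ge(1-C\omega)P>0.\tag{20}$$
So (5) has no solution. We have not used $p\to0$, and the proof of Theorem 1 is complete. ∎

### C. The step cost

Removing all unknowns of a shortest equation destroys solvability. Hence $D\le k_{\min}$.

Conversely, fix $\varepsilon\in(0,1)$ and let $|\mathcal D|\le(1-\varepsilon)k_{\min}$. Since $p\to0$, we have $|\mathcal D|=o(N)$. Also $k_i-|\mathcal D|\ge\varepsilon k_i$ for all $i$. The right side of (17) is thus at least $\varepsilon P-C\omega N$, which is positive for small $\omega$ by (19). Every $y\neq0$ with $b\cdot y\le0$ therefore violates a constraint outside $\mathcal D$. Hence $D>(1-\varepsilon)k_{\min}$ whp.

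### D. The ramp cost

Let $\Theta_K$ be the minimum in Theorem 3 with $K_*$ replaced by $K$. It is of order $d$.

*Lower bound.* By (18),
$$\|y_1^+\|\le\frac{b\cdot y_1^+}{b_{\min}}\le\frac{b\cdot y_1^-}{b_{\min}}+\frac{Kv(y_2)}{d\,b_{\min}}+\frac{C\omega N}d.$$
The norm $\|y_1\|$ is the length of the vector $(\|y_1^+\|,y_1^-)\in\mathbb R^{1+N}$. The triangle inequality in that space gives
$$\|y_1\|\le\sum_iy_{1,i}^-\sqrt{1+b_i^2/b_{\min}^2}+\frac{Kv(y_2)}{d\,b_{\min}}+\frac{C\omega N}d\le\frac P{\Theta_K}+\frac{C\omega N}d.$$
Since $N/d\to\infty$, we also have $\|y_2+y_3\|\le2\omega N/d$. By (19), $\|y\|\le(1+C\omega)P/\Theta_K$. Together with (20), this gives $V\ge(1-C\omega)\Theta_K$. Let $\omega\to0$, and then $K\downarrow K_*$.

*First upper bound.* Given $i$, choose $j\ne i$ among the indices of the two smallest entries of $b$. Then $b_j=b_{\min}+o(1)$. With $e_i$ the unit vectors, put $y=-e_i+(b_i/b_j)e_j$. This vector has $b\cdot y=0$ and $v(y)\le k_i$. So
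$$V\le(1+o(1))\,\frac{k_i}{\sqrt{1+b_i^2/b_{\min}^2}}.$$

*Second upper bound.* Let $1/\alpha<K<K_*$, and let $z=a^Tx-b$ be the residual vector that attains $r_K$. By Theorem 2, $\|z\|=r_K\to\infty$.

Optimality gives $z\cdot(a^Tx'-b)\ge r_K^2$ for all $0\le x'\le K/d$. Choose $x'_\mu=K/d$ where $a_\mu\cdot z<0$, and $x'_\mu=0$ elsewhere. Then
$$\nu:=-b\cdot z\ge r_K^2+\frac Kd\,v(z).$$
Let $b_j=b_{\min}$ and put $y=z+(\nu/b_j)e_j$. Then $b\cdot y=0$. Because $a\ge0$, we have $v(y)\le v(z)\le d\nu/K$. Moreover
$$\|y\|\ge\frac\nu{b_{\min}}-r_K=(1-o(1))\frac\nu{b_{\min}}.$$
Hence $V\le(1+o(1))\,d\,b_{\min}/K$. Letting $K\uparrow K_*$ completes the proof of Theorem 3. ∎

The second construction explains why a non-convex problem has an explicit answer here. A single positive spike carries almost the whole norm of $y$ and violates no constraint. The rest of $y$ then solves a convex problem.

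Equation (7) also follows from the ramp saddle-point equations of [4]. The second equation in (10) is different from theirs. It states that $\alpha\,\mathbb P(0<f<K_*)=1$, so that in the scalar problem there are as many unknowns strictly between their bounds as there are equations.

## VII. Conclusion

We have determined the phase diagram of random 0/1 systems with non-negative unknowns, and the three quantities proposed in [4] to describe its phases. The Gaussian critical line and the replica formula for the residual survive down to logarithmic degrees. Exact solvability requires two further conditions, which exclude obstructions caused by a single equation.

Robustness behaves differently. As soon as the density tends to zero, the cheapest way to destroy solvability is, to leading order, to empty the shortest equation. On the scale $d$, the step cost therefore jumps at $\alpha_c$ when $\alpha_c>\ell$ and $2\rho^2\ell<1$. The ramp cost is the smaller of a collective term, fixed by (10), and a term involving only two equations.

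Our results do not cover the phase boundaries themselves or the residual for $d=o(\log N)$. They also leave open the values of $D$ and $V$ at fixed density. For Gaussian coefficients, the variational formulas of [7] are the natural starting point for that question.
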